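\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calU}{\mathcal U}
\newcommand{\gp}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{The Horocyclic Lens and the Sharp Constant\\ in the Horoconvex Gap Inequality}
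\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Park, the least fundamental gap of a horoconvex domain of diameter $D$ in $\HH^n$ is asymptotic to $16\pi^2\kappa_nD^{-3}$. Here $\kappa_n>0$ is the minimum of the spectral gap of a nonlocal operator $T_n+V$ on $\Sp^{n-1}$ over a compact class of potentials. We solve this minimization problem for $n=2$. The unique minimizer is $V=\log(1+|\sin\theta|)$, so the lens bounded by two horocycles is asymptotically optimal, and every asymptotically optimal sequence of domains approaches it. In general dimension we prove
\[
\frac{\sqrt2}{n+C}\le\kappa_n\le\frac{\sqrt2}{n-3},
\]
where $C$ is an absolute constant and the upper bound is for $n\ge4$. The upper bound comes from the horoconvex hull of two points, which is therefore optimal up to a factor $1+O(1/n)$.
\end{abstract}

\tableofcontents

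\section{Introduction}

Let $\Gamma(\Omega)=\lambda_2(\Omega)-\lambda_1(\Omega)$ be the difference of the first two Dirichlet eigenvalues of a domain $\Omega$ of diameter $D$. For convex Euclidean domains, Singer--Wong--Yau--Yau \cite{SWYY} found the order $D^{-2}$ of the optimal lower bound, and Andrews--Clutterbuck \cite{AC} found its constant. Convex domains in $\HH^n$ admit no positive lower bound in terms of $D$ \cite{BCNSWW}. One therefore considers \emph{horoconvex} domains, the nonempty interiors of compact intersections of horoballs. For these, Nguyen--Stancu--Wei \cite{NSW} proved an upper bound of order $D^{-3}$ for large $D$, and Khan--Tuerkoen \cite{KT} proved a positive lower bound. The matching estimate
\begin{equation}\label{eq:known}
\Gamma(\Omega)\ge c_nD^{-3}\qquad(D\ge D_0(n))
\end{equation}
was obtained independently by Dai--Ennis--Nguyen--Wei \cite{DENW} and Park \cite{Park}.

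Park also expressed the best asymptotic constant as a minimum. Let $T_n$ act on spherical harmonics of degree $\ell$ on $\Sp^{n-1}$ as multiplication by $\psi(\ell+\frac{n-1}2)-\psi(\frac{n-1}2)$, where $\psi$ is the digamma function. Let $\eta_0<\eta_1\le\cdots$ be the eigenvalues of $T_n+V$, and put $\gp(V)=\eta_1-\eta_0$. Let $\calA_n$ consist of the functions
\begin{equation}\label{eq:Vq}
V_q(x)=\sup_{\xi\in\Sp^{n-1}}\log\frac{1-x\cdot\xi}{2q(\xi)},
\qquad q:\Sp^{n-1}\to[\tfrac12,1]\ \text{lower semicontinuous},
\end{equation}
whose zero set contains the origin in its convex hull. Then \cite[Theorem 1.3]{Park}
\begin{equation}\label{eq:park}
\lim_{D\to\infty}D^3\inf_{\substack{\Omega\ \mathrm{horoconvex}\\ \diam\Omega=D}}\Gamma(\Omega)=16\pi^2\kappa_n,
\qquad \kappa_n:=\min_{V\in\calA_n}\gp(V)>0 .
\end{equation}

The minimization in \eqref{eq:park} is left open in \cite{Park}. It is shown there that balls, for which $V=0$ and $\gp=2/(n-1)$, are not optimal, and a reduction to axial profiles is suggested. From below, the comparison with balls in \cite[Proposition 1]{DENW} gives $\kappa_n\ge2/(n-1)-\log2$, which is positive only for $n=2,3$. For $n\ge4$ both papers obtain positivity by compactness, with no control of the dependence on $n$. The later work \cite{DENW2,ZZ} establishes log-concavity of the first eigenfunction and curvature bounds for its level sets, rather than the value of the constant.

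\subsection{Main results}

The \emph{spindle} $\Sigma_D$ is the interior of the intersection of all horoballs containing two given points at distance $D$. In $\HH^2$ it is the lens bounded by two horocyclic arcs. Its limiting profile, with axis $e\in\Sp^{n-1}$, is
\[
V_*(x)=\log\Bigl(1+\sqrt{1-(x\cdot e)^2}\Bigr).
\]

\begin{theorem}[Sharp constant in the plane]\label{thm:plane}
Up to rotation, $V_*=\log(1+|\sin\theta|)$ is the unique minimizer of $\gp$ on $\calA_2$. Consequently, as $D\to\infty$,
\[
\inf_{\substack{\Omega\subset\HH^2\ \mathrm{horoconvex}\\ \diam\Omega=D}}\Gamma(\Omega)
\sim\Gamma(\Sigma_D)\sim\frac{16\pi^2\gp(V_*)}{D^3}.
\]
If $\Omega_k\subset\HH^2$ are horoconvex, $D_k=\diam\Omega_k\to\infty$ and $\Gamma(\Omega_k)/\Gamma(\Sigma_{D_k})\to1$, then, after isometries, the Hausdorff distance between $\Omega_k$ and $\Sigma_{D_k}$ tends to zero.
\end{theorem}

Thus $\kappa_2$ is the gap of one explicit operator on the circle. Truncation in the Fourier basis gives $\kappa_2\approx1.85$, against $2$ for discs. This numerical value is not used in the proofs.

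\begin{theorem}[Sharp dependence on the dimension]\label{thm:dim}
There is an absolute constant $C$ such that
\[
\kappa_n\ge\frac{\sqrt2}{n+C}\quad(n\ge2),\qquad\qquad
\kappa_n\le\gp(V_*)\le\frac{\sqrt2}{n-3}\quad(n\ge4).
\]
\end{theorem}

Together with \eqref{eq:park}, and after increasing $C$ by one, this gives the following form of \eqref{eq:known}.

\begin{corollary}\label{cor:main}
There are an absolute constant $C$ and numbers $D_0(n)$ such that every horoconvex $\Omega\subset\HH^n$ with diameter $D\ge D_0(n)$ satisfies
\[
\lambda_2(\Omega)-\lambda_1(\Omega)\ge\frac{16\sqrt2\,\pi^2}{(n+C)D^3}.
\]
The number $16\sqrt2\,\pi^2$ cannot be increased.
\end{corollary}

We expect $V_*$ to be the exact minimizer in every dimension. We prove this only for $n=2$.

\subsection{Outline of the proof}

\paragraph{1. Conformal covariance.}
The operator $T_n$ is, up to normalization, the conformal logarithmic Laplacian \cite{FS}. This removes the centering constraint in $\calA_n$. With Hersch's balancing argument \cite{Hersch}, it also gives $\gp\le2/(n-1)$.

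\paragraph{2. Unimodality.}
Let $n=2$, and let $\phi_0,\phi_1$ be the first two eigenfunctions. We show that $\phi_1/\phi_0$ increases on one arc of the circle and decreases on the other. This is the main step, since oscillation theory can fail for nonlocal operators \cite{AChen}. A degenerate critical point is excluded by showing that it would force $\gp>2$.

\paragraph{3. First variation.}
As in the one-dimensional gap problems of Ashbaugh--Benguria \cite{AB} and Lavine \cite{Lavine}, we compare the optimality conditions with the number of zeros of $\phi_1^2-\phi_0^2$. Any minimizer other than a lens would produce six zeros, and unimodality allows four.

\paragraph{4. A local model.}
For large $n$, we bound $\gp(V)$ below, up to $O(n^{-2})$, in terms of the first two eigenvalues of the conformal Laplacian of $e^{-2V}g_0$, where $g_0$ is the round metric. Horoconvexity makes the Schouten tensor of this metric nonnegative. (A related correspondence, through the Gauss map, is due to Espinar--G\'alvez--Mira \cite{EGM}.) A differential inequality for the Schouten tensor of the ground-state metric, combined with Bochner's formula, produces the constant $\sqrt2$.

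\paragraph{5. The spindle.}
The matching upper bound follows from Heisenberg's inequality in cylindrical coordinates.

\subsection{Notation}

We write $d=n-1$, $\alpha=d/2$, $T=T_n$ and $H=T+V$. The distance $|x-y|$ on $\Sp^d$ is chordal, and $\sigma=|\Sp^{d-1}|$, so $\sigma=2$ when $d=1$. Eigenfunctions are real, and $\phi_0$ is the nonnegative ground state of $H$. In Sections~\ref{sec:compare}--\ref{sec:spindle}, $C$ denotes absolute constants.

\section{Conformal covariance of the reduced problem}

Besides \eqref{eq:park}, we use the following results of Park.

\begin{theorem}[{\cite[Sections 2, 5 and 6]{Park}}]\label{thm:reduction}
The class $\calA_n$ is compact in $C(\Sp^d)$, and its elements satisfy $0\le V\le\log2$. For bounded $V$, the eigenvalue $\eta_0$ is simple and $\phi_0>0$ almost everywhere. Let $\Omega_k$ be horoconvex domains with circumradii $R_k\to\infty$, written as $\{r<R_k-V_k(x)\}$ in polar coordinates about their circumcenters. Then, along a subsequence, $V_k$ converges uniformly to some $V\in\calA_n$ and
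\[
(\diam\Omega_k)^3\,\Gamma(\Omega_k)\to16\pi^2\gp(V).
\]
\end{theorem}

Horoballs are the sets $\{\cosh r-\sinh r\,x\cdot\xi\le s\}$. The spindle with tips $(R,\pm e)$ lies in the ball of radius $R$ and is cut out by $s=\cosh R+\sinh R\,|e\cdot\xi|$. As $R\to\infty$, its radial deficit therefore converges to $V_q$ with $2q=1+|e\cdot\xi|$. If $x'=x-(x\cdot e)e$, then $1-x\cdot\xi\le(1+|x'|)(1+|e\cdot\xi|)$, with equality for some $\xi\perp e$. Hence $V_q=V_*\in\calA_n$, and
\begin{equation}\label{eq:spindlelimit}
D^3\Gamma(\Sigma_D)\to16\pi^2\gp(V_*).
\end{equation}

For H\"older continuous $\phi$ one has the kernel formula (see \cite{FS})
\begin{equation}\label{eq:kernel}
T\phi(x)=\frac1\sigma\int_{\Sp^d}\frac{\phi(x)-\phi(y)}{|x-y|^d}\,dy
=\lim_{\eps\to0}\Bigl[(a_d-\log\eps)\phi(x)-\frac1\sigma\int_{|x-y|>\eps}\frac{\phi(y)}{|x-y|^d}\,dy\Bigr],
\end{equation}
where $a_d$ is a constant. A M\"obius map $\Phi$ with conformal factor $|\Phi'|$ satisfies $|\Phi x-\Phi y|^2=|\Phi'(x)||\Phi'(y)||x-y|^2$. Put
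\[
\phi^\Phi=|\Phi'|^{d/2}\,\phi\circ\Phi,\qquad V^\Phi=V\circ\Phi-\log|\Phi'|.
\]
The map $\phi\mapsto\phi^\Phi$ is unitary, and a change of variables in \eqref{eq:kernel} gives
\begin{equation}\label{eq:cov}
\bigl((T+V)\phi\bigr)^\Phi=(T+V^\Phi)\phi^\Phi .
\end{equation}
The same holds for a M\"obius map $\Phi:\R\cup\{\infty\}\to\Sp^1$, if $T$ is defined on $\R$ by the last expression in \eqref{eq:kernel}.

Let $\calC_n$ be the set of continuous $V$ such that $e^V$ is a supremum of functions $a|x-\xi|^2$ with $a>0$ and $\xi\in\Sp^d$. This class contains $\calA_n$. It is invariant under $V\mapsto V^\Phi+\text{const}$, and so is $\gp$.

\begin{lemma}[Removal of the normalization]\label{lem:class}
One has $\kappa_n=\min_{\calC_n}\gp$.
\end{lemma}

\begin{proof}
Let $V\in\calC_n$. The quantity $\min V^\Phi=\min(V+\log|(\Phi^{-1})'|)$ tends to $-\infty$ as $\Phi$ leaves the compact subsets of the M\"obius group. We may thus assume that it is largest for $\Phi=\mathrm{id}$, and that $\min V=0$. There are M\"obius maps whose logarithmic conformal factor is $t\,x\cdot e+O(t^2)$. Hence the zero set of $V$ lies in no open hemisphere, and its convex hull contains the origin.

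Set $q(\xi)=\frac14\max_xe^{-V(x)}|x-\xi|^2$. Then $q\le1$ because $V\ge0$, and $q\ge\frac12$ because some zero $x$ of $V$ has $x\cdot\xi\le0$. Since $|x-\xi|^2/(4q(\xi))$ is the largest multiple of $|x-\xi|^2$ below $e^V$, we have $V=V_q\in\calA_n$.
\end{proof}

The next bound is a counterpart of the Benguria--Linde inequality \cite{BL} for the reduced problem.

\begin{lemma}[Upper bound for the effective gap]\label{lem:hersch}
Every continuous $V$ satisfies $\gp(V)\le2/d$.
\end{lemma}

\begin{proof}
By Hersch's lemma \cite{Hersch} and \eqref{eq:cov}, we may assume $\int x\,\phi_0^2=0$ and $\|\phi_0\|_2=1$. For smooth $f$, \eqref{eq:kernel} gives
\[
\langle f\phi_0,(H-\eta_0)f\phi_0\rangle=\frac1{2\sigma}\iint\frac{(f(x)-f(y))^2}{|x-y|^d}\,\phi_0(x)\phi_0(y)\,dx\,dy .
\]
Sum over the coordinate functions $f=x_i$ and use $2\phi_0(x)\phi_0(y)\le\phi_0(x)^2+\phi_0(y)^2$. This gives $\gp(V)\le\frac1{2\sigma}\int|x-y|^{2-d}dy$. By \eqref{eq:kernel}, the right side is $\sum_ix_iTx_i=1/\alpha$.
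\end{proof}

\section{Unimodality of the effective eigenfunction}\label{sec:unimodal}

In this section and the next, $n=2$ and $\theta$ is the angle on $\Sp^1$.

\subsection{Projective convexity and regularity}

Call a positive continuous function $h$ on $\Sp^1$ \emph{projectively convex} if $h''+h/4\ge0$ as a distribution. This says that $r(\cos\frac\theta2,\sin\frac\theta2)\mapsto|r|h(\theta)$ is a norm on $\R^2$. Equivalently, $h$ is a supremum of functions $a|x-\xi|$, and one of these touches $h$ from below at each point. In particular,
\[
V\in\calC_2\quad\Longleftrightarrow\quad v:=e^{V/2}\ \text{is projectively convex}.
\]

A \emph{chart} is a M\"obius map $\Phi:\R\cup\{\infty\}\to\Sp^1$. In a chart we replace $h$ by $|\Phi'|^{-1/2}h\circ\Phi$, which is the rule obeyed by $v$ and $1/\phi_0$, and we omit the superscript $\Phi$. The function $a|x-\xi|$ becomes the modulus of an affine function, and it becomes constant if $\xi=\Phi(\infty)$. Thus a projectively convex $h$ is convex in every chart. Moreover, each $x_0\in\Sp^1$ has an \emph{adapted chart}, of either orientation, in which $\Phi(0)=x_0$ and $h$ attains its minimum at $0$.

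Suppose that $\chi$ is H\"older continuous on $\Sp^1$ and that, in some chart, it is smooth near $0$ with $\chi'(0)=\chi''(0)=0$. Then $T\chi$ is smooth near $0$, and
\begin{equation}\label{eq:deriv}
(T\chi)'(0)=\frac12\int_\R\bigl(\chi(0)-\chi(y)\bigr)\frac{\sgn y}{y^2}\,dy,\qquad
(T\chi)''(0)=\int_\R\frac{\chi(0)-\chi(y)}{|y|^3}\,dy .
\end{equation}
To see this, write $\chi$ as a smooth compactly supported function plus one vanishing near $0$. For the first, use that $T$ commutes with translations and integrate by parts. For the second, differentiate under the integral.

\begin{lemma}[Regularity]\label{lem:reg}
Let $k\ge1$, $V\in W^{k,\infty}(\Sp^1)$ and $H\phi=\eta\phi$. Then $\|\phi\|_{H^k}\le K\|\phi\|_2$, where $K$ depends only on $k$ and on bounds for $|\eta|$ and $\|V\|_{W^{k,\infty}}$. Moreover, $\phi_0>0$ everywhere.
\end{lemma}

\begin{proof}
Suppose the bound holds in $H^j$ for some $j<k$. A difference quotient $w$ of $\phi^{(j)}$ satisfies $Tw=(\eta-V)w+r$, with $\|r\|_2\le K\|\phi\|_2$ uniformly in the step. Choose $N$ so that the multipliers of $T$ at frequencies $\ge N$ exceed $2\|\eta-V\|_\infty+1$. The part of $w$ at these frequencies has norm at most $\frac12\|w\|_2+\|r\|_2$, and the rest has norm at most $N^{j+1}\|\phi\|_2$. This proves the bound in $H^{j+1}$.

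In particular $\phi_0$ is H\"older continuous. At a zero of $\phi_0$, the eigenvalue equation would give $T\phi_0=0$, whereas \eqref{eq:kernel} gives $T\phi_0<0$.
\end{proof}

Consequently, if $V_i\to V$ uniformly and the $V_i$ are bounded in $W^{k,\infty}$, then normalized eigenfunctions for $\eta_j(V_i)$ converge in $C^{k-1}$, along a subsequence, to an eigenfunction for $\eta_j(V)$. We use this in two situations. First, every $V\in\calC_2$ is such a limit, with $k=1$, of smooth elements of $\calC_2$; these are obtained by mollifying $v$. Second, a smooth $V\in\calC_2$ is joined to $0$ in $\calC_2$ by the path
\begin{equation}\label{eq:path}
V_\tau=2\log(1-\tau+\tau v),\qquad0\le\tau\le1 .
\end{equation}

\subsection{The ground state}

The next lemma is a counterpart at infinity of the horoconvexity of level sets proved in \cite{DENW2}. We give a direct proof.

\begin{lemma}[Convexity of the ground state]\label{lem:ground}
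If $V\in\calC_2$, then $h=1/\phi_0$ is projectively convex.
\end{lemma}

\begin{proof}
By approximation we may assume that $V$ is smooth. Along \eqref{eq:path}, $h$ varies continuously in $C^2$, and $h''+h/4>0$ at $\tau=0$. Suppose that this inequality first fails at some $\tau$ and some point $x_0$. Then $h$ is projectively convex and agrees to second order at $x_0$ with a supporting function $a|x-\xi|$. In an adapted chart, after scaling,
\[
0<\phi_0\le\phi_0(0)=1,\qquad\phi_0'(0)=\phi_0''(0)=0 .
\]
Differentiating the eigenvalue equation gives $V_\tau^{(j)}(0)=-(T\phi_0)^{(j)}(0)$ for $j=1,2$. Since $e^{V_\tau/2}$ is convex, $V_\tau''\ge-\frac12(V_\tau')^2$. Therefore
\begin{equation}\label{eq:bathtub}
(T\phi_0)''(0)\le\tfrac12\bigl((T\phi_0)'(0)\bigr)^2 .
\end{equation}
Put $b_\pm(z)=1-\phi_0(\pm1/z)$ and $B_\pm=\int_0^\infty b_\pm\,dz$. As $\phi_0$ tends to zero at infinity in the chart, $B_\pm>0$. As $0\le b_\pm\le1$, we have $\int_0^\infty zb_\pm\,dz\ge\frac12B_\pm^2$. By \eqref{eq:deriv},
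\[
(T\phi_0)'(0)=\tfrac12(B_+-B_-),\qquad(T\phi_0)''(0)\ge\tfrac12(B_+^2+B_-^2).
\]
This contradicts \eqref{eq:bathtub}.
\end{proof}

If $I$ is an arc with endpoints $a$ and $b$, it follows that
\begin{equation}\label{eq:chord}
\int_I\phi_0^2\ge|a-b|\,\phi_0(a)\phi_0(b).
\end{equation}
Indeed, both sides are independent of the chart. In a chart where $I$ is a bounded interval, $1/\phi_0$ lies below its chord, and \eqref{eq:chord} is an equality when $1/\phi_0$ is affine.

\subsection{Exclusion of degenerate critical points}

A function on $\Sp^1$ is \emph{unimodal} if it is monotone on each of two complementary closed arcs.

\begin{lemma}[No degenerate critical points]\label{lem:key}
Let $V\in\calC_2$, let $\phi_1$ be an eigenfunction for $\eta_1$, and suppose that $f=\phi_1/\phi_0$ is unimodal. Then $f$ is not constant on any interval. If $V$ is smooth, there is no point at which $f'=f''=0$.
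\end{lemma}

\begin{proof}
Suppose that $x_0$ is an interior point of such an interval, or that $V$ is smooth and $f'(x_0)=f''(x_0)=0$. Changing the sign of $\phi_1$, we may assume $c=f(x_0)\ge0$. Put $\gamma=\gp(V)$ and $\chi=\phi_1-c\phi_0$. Then $\chi\not\equiv0$ and
\begin{equation}\label{eq:chi}
(H-\eta_1)\chi=c\gamma\phi_0 .
\end{equation}
By Lemma~\ref{lem:ground}, we can choose a chart centered at $x_0$, and a common scaling of $\phi_0$ and $\phi_1$, such that $\phi_0\le\phi_0(0)=1$.

In both cases $\chi$ is smooth near $0$ and $\chi=O(|x|^3)$. Hence $T\chi=c\gamma\phi_0+O(|x|^3)$ near $0$, and $c\gamma\phi_0$ is maximal at $0$. From \eqref{eq:kernel} and \eqref{eq:deriv} we obtain
\begin{equation}\label{eq:moments}
\int_\R\frac{\chi(y)}{|y|}\,dy=-2c\gamma,\qquad
\int_\R\chi(y)\frac{\sgn y}{y^2}\,dy=0,\qquad
\int_\R\frac{\chi(y)}{|y|^3}\,dy\ge0 .
\end{equation}
The last relation shows that $c<\max f$. Also $\min f<0\le c$, since $\int f\phi_0^2=0$. By unimodality, we can orient the chart so that $\chi\ge0$ on an arc running in the positive direction from $0$ to a point $\beta\ne0$, and $\chi\le0$ on the complementary arc.

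Suppose first that $\beta<0$ or $\beta=\infty$. Then $\chi(y)(1/y-1/\beta)\ge0$ for all $y\ne0$, so \eqref{eq:moments} gives
\[
0<\int_\R\frac{\chi(y)}{|y|}\Bigl(\frac1y-\frac1\beta\Bigr)dy=\frac{2c\gamma}\beta\le0 .
\]
This is impossible. Thus $0<\beta<\infty$.

Write $\chi=\chi_+-\chi_-$ with $\chi_\pm=\max(\pm\chi,0)$. The function $\chi_+$ is nonzero, belongs to $H^1(\Sp^1)$, and is supported in $[0,\beta]$. For $0<x<\beta$ and $y\notin[0,\beta]$, convexity in $x$ gives
\[
\frac1{|x-y|}\ge\frac1{|y|}+\frac{x\sgn y}{y^2}.
\]
Using \eqref{eq:chi}, the bound $\phi_0\le1$, and the first two relations in \eqref{eq:moments}, we find for $0<x<\beta$ that
\[
(H-\eta_1)\chi_+(x)=c\gamma\phi_0(x)-\frac12\int_\R\frac{\chi_-(y)}{|x-y|}\,dy
\le-\frac12\int_0^\beta\chi_+(y)\Bigl(\frac1y+\frac x{y^2}\Bigr)dy .
\]
Multiply by $\chi_+(x)$, integrate and symmetrize. By the arithmetic--geometric mean inequality, which is strict for $x\ne y$,
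\begin{equation}\label{eq:upper}
\begin{aligned}
\langle\chi_+,(H-\eta_1)\chi_+\rangle
&\le-\frac14\iint\chi_+(x)\chi_+(y)\Bigl(\frac1x+\frac1y+\frac x{y^2}+\frac y{x^2}\Bigr)dx\,dy\\
&<-\Bigl(\int_0^\beta\frac{\chi_+(x)}{\sqrt x}\,dx\Bigr)^2 .
\end{aligned}
\end{equation}

On the other hand, apply \eqref{eq:chord} to both arcs between $0$ and $x>0$. This gives $\|\phi_0\|_2^2\ge2x\phi_0(x)\ge2x\phi_0(x)^2$. Since $H-\eta_1\ge0$ on the orthogonal complement of $\phi_0$,
\[
\langle\chi_+,(H-\eta_1)\chi_+\rangle\ge-\gamma\,\frac{\langle\chi_+,\phi_0\rangle^2}{\|\phi_0\|_2^2}
\ge-\frac\gamma2\Bigl(\int_0^\beta\frac{\chi_+(x)}{\sqrt x}\,dx\Bigr)^2 .
\]
Comparison with \eqref{eq:upper} yields $\gamma>2$, contrary to Lemma~\ref{lem:hersch}.
\end{proof}

\begin{proposition}[Unimodality]\label{prop:unimodal}
For every $V\in\calC_2$ there is an eigenfunction $\phi_1$ for $\eta_1$ such that $\phi_1/\phi_0$ is strictly monotone on each of two complementary arcs.
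\end{proposition}

\begin{proof}
First let $V$ be smooth. Let $\mathcal S$ be the set of pairs $(\tau,\phi_1)$, where $\phi_1$ is a normalized eigenfunction for $\eta_1(V_\tau)$ along \eqref{eq:path}. By Lemma~\ref{lem:reg}, $\mathcal S$ is compact in $[0,1]\times C^2$. Call a pair \emph{good} if $\phi_1/\phi_0$ has exactly two critical points, both nondegenerate.

The good pairs form an open subset of $\mathcal S$. They also form a closed subset. Indeed, in a limit of good pairs the quotient is unimodal, so by Lemma~\ref{lem:key} each critical point is a nondegenerate extremum, and there can be only two.

The unit sphere of an eigenspace is connected modulo sign. Hence, for each $\tau$, either all pairs are good or none is. By compactness, each alternative holds on a closed set of $\tau$. At $\tau=0$ the quotient is a multiple of $\cos(\theta-\theta_0)$. Thus all pairs are good.

For general $V$, approximation yields an eigenfunction with unimodal quotient. By Lemma~\ref{lem:key}, the monotonicity is strict.
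\end{proof}

\section{Optimality of the lens}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $V=2\log v$ minimize $\gp$ on $\calA_2$. By Lemma~\ref{lem:class}, it also minimizes $\gp$ on $\calC_2$. Take $\phi_1$ from Proposition~\ref{prop:unimodal}, normalize $\phi_0$ and $\phi_1$ in $L^2$, and put
\[
\nu=\frac{\phi_1^2-\phi_0^2}v,\qquad F(\xi)=\int_{\Sp^1}|x-\xi|\,\nu(x)\,dx .
\]
The function $\nu$ is continuous. It has at most four zeros, because $\phi_1/\phi_0$ takes each of the values $\pm1$ at most twice.

For $\eps>0$, the potential $V_\eps=2\log(v+\eps|x-\xi|)$ belongs to $\calC_2$. Bound $\eta_0+\eta_1$ above by the trace on the span of $\phi_0,\phi_1$, and expand the simple eigenvalue $\eta_0$ to first order. This gives, whatever the multiplicity of $\eta_1$,
\[
\gp(V_\eps)\le\gp(V)+2\eps F(\xi)+O(\eps^2).
\]
Hence $F\ge0$.

The function $E(\theta)=2|\sin(\theta/2)|$ satisfies $E''+E/4=2\delta_0$ on the circle, where $\partial_\theta^2+1/4$ is invertible. With $m=v''+v/4\ge0$, we therefore have
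\[
v=\tfrac12E*m,\qquad F=E*\nu\in C^2,\qquad F''+F/4=2\nu .
\]
It follows that $\int F\,dm=2\int v\nu=0$. Since $F\ge0$, both $F$ and $F'$ vanish on the support of $m$.

Let $a<b<a+2\pi$ be the angles of two points of this support. Integration by parts gives
\[
\int_a^b\nu(\theta)\sin\frac{\theta-t}2\,d\theta=0\qquad\text{for all }t .
\]
So $\nu$ changes sign at least twice in $(a,b)$. Otherwise we could take $t$ to be its only sign change, or $t=a$ if there is none, and the integrand would have one sign. Three points in the support of $m$ would thus give six zeros of $\nu$. Since $v>0$, the support has exactly two points:
\[
v(x)=a_1|x-\xi_1|+a_2|x-\xi_2|,\qquad a_1,a_2>0 .
\]

On the two open arcs between $\xi_1$ and $\xi_2$ we have $v''=-v/4<0$. The zero set of $V$, which is its minimum set, is therefore contained in $\{\xi_1,\xi_2\}$. The normalization in $\calA_2$ forces $\xi_1=-\xi_2=:e$ and $v(\pm e)=1$. Hence
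\[
e^V=\tfrac14\bigl(|x-e|+|x+e|\bigr)^2=1+\sqrt{1-(x\cdot e)^2},
\]
that is, $V=V_*$. The asymptotic formula now follows from \eqref{eq:park} and \eqref{eq:spindlelimit}.

Finally, let $\Omega_k$ be as in the theorem. By Theorem~\ref{thm:reduction}, every subsequence has a further subsequence whose deficits converge to a minimizer, hence to $V_*$ for some axis $e$. Since $V_*(\pm e)=0$, we get $D_k=2R_k+o(1)$. The radial functions of $\Omega_k$ and of the lens $\Sigma_{D_k}$ with the same center and axis then differ by $o(1)$ uniformly. This gives the Hausdorff convergence.
\end{proof}

\section{Comparison with the conformal Laplacian}\label{sec:compare}

From now on $d\ge3$. Let $\calU$ be the set of smooth functions $u$ on $\Sp^d$ such that $1\le u\le2$, $|\nabla u|\le1$ and
\begin{equation}\label{eq:U}
\nabla^2u-\frac{|\nabla u|^2}{2u}\,g_0+\frac u2\,g_0\ge0 .
\end{equation}
This set contains $1$, and it is convex because $|\nabla u|^2/u$ is jointly convex. Under a conformal change $\tilde g=z^{-2}g$, the Schouten tensor transforms as
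\begin{equation}\label{eq:schouten}
A_{\tilde g}=A_g+\frac{\nabla^2z}z-\frac{|\nabla z|^2}{2z^2}\,g .
\end{equation}
Since $A_{g_0}=g_0/2$, condition \eqref{eq:U} says that $u^{-2}g_0$ has nonnegative Schouten tensor.

\begin{lemma}[Smoothing]\label{lem:smooth}
If $V\in\calA_n$, then $e^V$ is a uniform limit of elements of $\calU$.
\end{lemma}

\begin{proof}
By \eqref{eq:Vq}, the function $e^V$ is $1$-Lipschitz with values in $[1,2]$. At every point it is touched from below by a function $l(x)=a-b\cdot x$ with $|b|\le a$. These properties survive averaging over rotations against a smooth approximate identity on $SO(n)$. For $l$, the left side of \eqref{eq:U} equals $(a^2-|b|^2)g_0/(2l)\ge0$. A smooth function touched from below by $l$ therefore satisfies \eqref{eq:U} at the contact point.
\end{proof}

Let $P=-\Delta+d(d-2)/4$ on the round sphere. For $u\in\calU$, let $\Lambda_0<\Lambda_1$ be the first two eigenvalues of
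\[
P\varphi=\Lambda u^{-2}\varphi ,
\]
that is, of the conformal Laplacian of $u^{-2}g_0$. Let $\varphi>0$ be the first eigenfunction, normalized in $L^2(g_0)$.

\begin{proposition}[Reduction to a local operator]\label{prop:compare}
For $u\in\calU$ and $V=\log u$,
\[
\gp(V)\ge\frac12\log\frac{\Lambda_1}{\Lambda_0}-\frac C{d^2}.
\]
\end{proposition}

\begin{proof}
On harmonics of degree $\ell$, the operator $P$ equals $B(B-1)$ with $B=\ell+\alpha\ge\frac32$. Since $\psi(B)=\frac12\log(B(B-1))+O(B^{-2})$, we have $\|T+\psi(\alpha)-\frac12\log P\|\le Cd^{-2}$. It thus suffices to prove that the eigenvalues $\tilde\eta_j$ of $\frac12\log P+V$ satisfy
\begin{equation}\label{eq:two}
\tilde\eta_0+\tilde\eta_1\ge\tfrac12\log(\Lambda_0\Lambda_1),\qquad
\tilde\eta_0\le\tfrac12\log\Lambda_0+Cd^{-2}.
\end{equation}

The first inequality is an instance of log-majorization (compare \cite{Araki}). The two largest eigenvalues of $u^{-1}P^{-1}u^{-1}$ are $1/\Lambda_0$ and $1/\Lambda_1$. On the antisymmetric subspace of $L^2\otimes L^2$, it follows that
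\[
P^{-1}\otimes P^{-1}\le(\Lambda_0\Lambda_1)^{-1}\,u^2\otimes u^2 .
\]
Both sides preserve this subspace. Operator monotonicity of the logarithm gives, on the same subspace,
\[
(\log P+2V)\otimes1+1\otimes(\log P+2V)\ge\log(\Lambda_0\Lambda_1).
\]
Testing with the wedge product of the first two eigenfunctions of $\frac12\log P+V$ proves the first inequality.

For the second, put $U=\Lambda_0u^{-2}$, so that $P\varphi=U\varphi$. For smooth $w$ one has $\langle w\varphi,(P-U)w\varphi\rangle=\int\varphi^2|\nabla w|^2$. For $t>0$, take $w=1/(U+t)$. Then
\[
\langle\varphi,(P+t)^{-1}\varphi\rangle\ge2\langle\varphi,w\varphi\rangle-\langle w\varphi,(P+t)w\varphi\rangle
=\int\varphi^2\Bigl[\frac1{U+t}-\frac{|\nabla U|^2}{(U+t)^4}\Bigr].
\]
Using $\log x=\int_0^\infty\bigl(\frac1{1+t}-\frac1{x+t}\bigr)dt$, we obtain
\[
\langle\varphi,(\log P)\varphi\rangle\le\int\varphi^2\Bigl[\log U+\frac{|\nabla U|^2}{3U^3}\Bigr].
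\]
Here $\log U=\log\Lambda_0-2V$ and $|\nabla U|^2/U^3=4|\nabla u|^2/\Lambda_0$. Also $|\nabla u|\le1$, and $\Lambda_0\ge d(d-2)/4$ because $u\ge1$. This proves \eqref{eq:two}.
\end{proof}

\section{The eigenvalue ratio of the local model}

\begin{proposition}[Lower bound for the ratio]\label{prop:ratio}
For $u\in\calU$,
\[
\mu:=\frac{d-2}2\Bigl(\frac{\Lambda_1}{\Lambda_0}-1\Bigr)\ge\sqrt2-\frac Cd .
\]
\end{proposition}

Throughout this section, derivatives, norms and integrals refer to the ground-state metric $g=\varphi^{4/(d-2)}g_0$. Let $A$ be its Schouten tensor and $J=\tr A$. Then $\Ric=(d-2)A+Jg$ and $\dv A=\nabla J$. The conformal Laplacian of $g$ is $-\Delta+\frac{d-2}2J$, and its covariance gives
\begin{equation}\label{eq:gs}
Jg=\frac{2\Lambda_0}{d-2}\,u^{-2}g_0,\qquad-\Delta f=\mu Jf,
\end{equation}
where $f$ is the quotient of a second eigenfunction by $\varphi$. In particular $J>0$, and $Jg$ has nonnegative Schouten tensor. Put $Y=\nabla\log J$. Formula \eqref{eq:schouten} with $z=J^{-1/2}$ shows that
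\begin{equation}\label{eq:hessJ}
\nabla^2J\le J\bigl(2A+\tfrac32\,Y\otimes Y-\tfrac14|Y|^2g\bigr).
\end{equation}
As $g$ is conformally flat, $A$ is a Codazzi tensor. The plane spanned by two orthogonal eigenvectors of $A$ has sectional curvature equal to the sum of their eigenvalues. Simons' identity therefore reads
\begin{equation}\label{eq:simons}
\Delta A=\nabla^2J+d\cdot A^2-|A|^2g .
\end{equation}

The next lemma follows the continuity and constant-rank method of \cite{SWYY,CGM}.

\begin{lemma}[The least Schouten eigenvalue]\label{lem:s}
Let $s/d$ be the least eigenvalue of $A$. Then $0<s\le J$, and in the sense of distributions
\begin{equation}\label{eq:s}
\Delta s\le s^2+2Js-J^2-\frac d4J|Y|^2+4|Y||\nabla s| .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that a smooth function $b$ touches $s$ from below at a point where $s\ge0$. We claim that $b$ satisfies \eqref{eq:s} there.

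The tensor $B=d\cdot A-bg$ is nonnegative nearby and has a unit null vector $e_1$ at the point. Extend $e_1$ to a vector field $E$ with $\nabla E=-Y_1\,\mathrm{Id}$ at the point, where $Y_1=Y\cdot e_1$. The function $B(E,E)$ has a local minimum there, so
\[
0\le(\Delta B)_{11}-4Y_1(\dv B)_1+2Y_1^2\tr B .
\]
Now $\dv B=d\cdot JY-\nabla b$ and $\tr B=d\,(J-s)\le d\cdot J$. Hence
\[
\Delta b\le d\,(\Delta A)_{11}-2d\,JY_1^2+4|Y||\nabla b| .
\]
By \eqref{eq:hessJ}, \eqref{eq:simons} and $|A|^2\ge J^2/d$,
\[
d\,(\Delta A)_{11}\le s^2+2Js-J^2+\frac{3d}2JY_1^2-\frac d4J|Y|^2 .
\]
These two inequalities prove the claim.

Along the path $1-\tau+\tau u$ in $\calU$, the ground state varies smoothly, and $s>0$ at $\tau=0$. If $\min s$ reached zero, the claim with $b=0$ would give $0\le-J^2$. Thus $s>0$.

Finally, $s$ is locally a minimum of smooth functions with uniformly bounded second derivatives, so it is semiconcave. It is therefore Lipschitz and twice differentiable almost everywhere, and the singular part of $\Delta s$ is nonpositive. The claim gives \eqref{eq:s} at every point of twice differentiability, and hence as a distribution.
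\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ratio}]
We may assume that $d\ge864$ and $\mu\le\sqrt2$. Let $X=\nabla f$, normalized by $\int|X|^2=1$. Put
\[
\vartheta=s/J\in(0,1],\qquad\bar\vartheta=\int\vartheta|X|^2,\qquad c=1+\sqrt2,
\]
and introduce the vector fields
\[
\mathbf p=\frac{\nabla|X|}{\sqrt J},\qquad
\mathbf y=\frac{|X|\,Y}{\sqrt J},\qquad
\mathbf z=\frac{|X|\,\nabla\vartheta}{\sqrt J\,(\vartheta+c)} .
\]
Let $y$ and $z$ be the $L^2$ norms of $\mathbf y$ and $\mathbf z$, and let $p=\|J^{-1/2}\nabla X\|_2\ge\|\mathbf p\|_2$.

Bochner's formula for the gradient field $X$ is
\[
\dv(\nabla_XX-X\dv X)=|\nabla X|^2+\Ric(X,X)-(\dv X)^2 .
\]
Divide by $J$ and integrate. By \eqref{eq:gs}, $\int J^{-1}(\dv X)^2=\mu^2\int Jf^2=\mu$. Also $\Ric\ge J(1+\vartheta-2/d)g$. We obtain
\begin{equation}\label{eq:boch}
\mu+\frac2d\ge p^2+1+\bar\vartheta-y(p+\sqrt\mu).
\end{equation}

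Next, test \eqref{eq:s} with the nonnegative Lipschitz function $|X|^2/\bigl(J^2(\vartheta+c)\bigr)$. The choice of $c$ comes from the factorization
\[
s^2+2Js-J^2=J^2(\vartheta+c)(\vartheta+1-\sqrt2).
\]
With $\rho=\vartheta/(\vartheta+c)\in(0,1)$, integration by parts gives
\[
\int(\mathbf z+\rho\mathbf y)\cdot(\mathbf z+2\mathbf y-2\mathbf p)
\le\bar\vartheta+1-\sqrt2-\frac d4\int\frac{|\mathbf y|^2}{\vartheta+c}+4\int|\mathbf y|\,|\mathbf z+\rho\mathbf y| .
\]
Since $\vartheta+c<4$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:test}
1+\bar\vartheta\ge\sqrt2+z^2-2pz+\Bigl(\frac d{16}-4\Bigr)y^2-y(2p+7z).
\end{equation}

Combining \eqref{eq:boch} and \eqref{eq:test},
\[
\mu+\frac2d-\sqrt2\ge(p-z)^2+\Bigl(\frac d{16}-4\Bigr)y^2-y(3p+7z+2).
\]
By \eqref{eq:boch} we also have $p^2\le1+y(p+2)$, so $p\le y+2$. Consequently $3p+7z+2\le10y+7|p-z|+22$. Completing the square first in $|p-z|$ and then in $y$, we conclude that
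\[
\mu+\frac2d-\sqrt2\ge\Bigl(\frac d{16}-27\Bigr)y^2-22y\ge\frac d{32}y^2-22y\ge-\frac{3872}d .\qedhere
\]
\end{proof}

\section{The spindle in high dimension}\label{sec:spindle}

\begin{proposition}[Gap of the spindle]\label{prop:spindle}
For $d\ge3$, one has $\gp(V_*)\le\sqrt2/(d-2)$.
\end{proposition}

\begin{proof}
Write $x=\omega\sech t+e\tanh t$, with $t\in\R$ and $\omega$ a unit vector orthogonal to $e$. This map from the cylinder has conformal factor $\sech t$, and
\[
|x-x'|^2=\sech t\,\sech t'\,\bigl(2\cosh(t-t')-2\omega\cdot\omega'\bigr).
\]
The Poisson kernel of $\Sp^{d-1}$ has mean one, so
\[
k(\tau):=\frac1\sigma\int_{\Sp^{d-1}}(2\cosh\tau-2\omega\cdot\omega')^{-d/2}\,d\omega'
=\frac{e^{-\alpha|\tau|}}{1-e^{-2|\tau|}} .
\]
Repeat the change of variables leading to \eqref{eq:cov}. On functions independent of $\omega$, it identifies $T+V_*$, up to an additive constant, with $m(-i\partial_t)+W(t)$ on $L^2(\R)$, where
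\[
m(\zeta)=\int_\R k(\tau)(1-\cos\zeta\tau)\,d\tau,\qquad W=V_*+\log\cosh t=\log(1+\cosh t).
\]
(Smooth functions supported away from $\pm e$ are a form core on both sides.) We have $W''\le\frac12$ and, by convexity of the summand,
\[
m''\le M:=\int_\R\tau^2k(\tau)\,d\tau=\sum_{j\ge0}\frac4{(2j+\alpha)^3}
\le\int_{-1/2}^\infty\frac{4\,dr}{(2r+\alpha)^3}=\frac4{(d-2)^2}.
\]

The ground state is simple, hence independent of $\omega$. Let $\phi\in L^2(\R)$ be its normalized image, and put $\gamma=\gp(V_*)$. The average energy of the two functions $e^{\pm iat}\phi$ exceeds the ground energy by at most $Ma^2/2$. Each of them exceeds it by at least
\[
\gamma\bigl(1-|\langle\phi,e^{iat}\phi\rangle|^2\bigr)
=\gamma\iint\bigl(1-\cos a(t-t')\bigr)\phi(t)^2\phi(t')^2\,dt\,dt' .
\]
Divide by $a^2$ and let $a\to0$. Fatou's lemma gives $\gamma\Var(t)\le M/2$, the variance being taken with respect to $\phi^2dt$. The same argument with the translates $\phi(t\pm a)$ gives $\gamma\Var(\zeta)\le1/4$ with respect to $|\hat\phi|^2d\zeta$. Heisenberg's inequality $\Var(t)\Var(\zeta)\ge1/4$ now yields $\gamma^2\le M/2\le2/(d-2)^2$.
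\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
The upper bound is Proposition~\ref{prop:spindle}. For the lower bound, note that $\gp$ is continuous in the uniform norm. Lemma~\ref{lem:smooth} and Propositions~\ref{prop:compare} and~\ref{prop:ratio} therefore give, for all large $d$,
\[
\kappa_n\ge\frac12\log\Bigl(1+\frac{2(\sqrt2-C/d)}{d-2}\Bigr)-\frac C{d^2}\ge\frac{\sqrt2}d-\frac{C'}{d^2},
\]
with $C'$ absolute. This implies $\kappa_n\ge\sqrt2/(n+C)$ for all large $n$, with a new absolute constant $C$. Since $\kappa_n>0$ for every $n$, a further enlargement of $C$ covers the finitely many remaining dimensions.
\end{proof}

\section*{Future directions}

We conjecture that $V_*$ is the unique minimizer on $\calA_n$, up to rotation, for every $n\ge3$. The planar proof counts zeros on a circle and does not extend directly. The comparison in Section~\ref{sec:compare} loses $O(n^{-2})$, so it cannot identify the exact minimizer. It would also be useful to have a small explicit value of $C$ in Theorem~\ref{thm:dim}. Our estimates are effective for large $n$, but in the remaining dimensions we use only the positivity of $\kappa_n$.

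\end{document}
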